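# Quantum invariants distinguish lens spaces and Seifert manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Witten–Reshetikhin–Turaev $SU(N)$ invariants classify lens spaces up to orientation-preserving homeomorphism. At levels divisible by $p$, the $SU(p)$ invariant of $L(p,q)$ is a signed generating function for its Heegaard Floer correction terms, and we prove that the unordered list of these terms determines the lens space. The rank has to grow: for infinitely many $p$ there are two lens spaces of order $p$ which no $SU(N)$ with $N<p/5-1$ separates at any level. Using also permutation orbifolds, we show that every closed oriented Seifert manifold is determined, among all closed oriented 3-manifolds, by its TQFT invariants.

## §1 Introduction

Let $G$ be a compact, simple, simply connected Lie group with dual Coxeter number $h^\vee$. For a closed oriented 3-manifold $M$, let $Z_{G,r}(M)$ be the Witten–Reshetikhin–Turaev invariant at level $r-h^\vee$, normalized to be $1$ on $S^2\times S^1$. We use the canonical 2-framing unless another one is specified. We write $Z_{N,r}$ when $G=SU(N)$.

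How much these invariants know about $M$ is a question raised by Turaev [T] for general TQFTs, and by Hansen and Takata [O, §7.1] for the family $Z_{G,r}$. We answer it for lens spaces, and then, for general TQFTs, for Seifert manifolds.

Throughout, $e(x)=e^{2\pi ix}$, $p\ge2$, $q$ is prime to $p$, and $q^*$ is its inverse modulo $p$. The Dedekind sum is denoted $s(q,p)$. Define functions on $\mathbb Z/p$ by
$$B(x)=\frac{2x+1-p}{2p}\quad(0\le x<p),\qquad f_q(t)=\sum_{x\in\mathbb Z/p}B(x)\,B(qx+t).$$
Since $\sum_x B(x)=0$ and $B(x-1)-B(x)=\delta_{x,0}-\frac1p$, we have
$$f_q(t+q)-f_q(t)=B(t),\qquad \sum_tf_q(t)=0. \tag{1.1}$$
Let $\varepsilon_q(t)$ be the sign of the permutation $x\mapsto qx+t$ of $\mathbb Z/p$.

**Theorem 1.** *For every integer $R\ge2$,*
$$Z_{p,\,pR}(L(p,q))=\frac{i^{p(p-1)/2}}{\sqrt p\;R^{(p-1)/2}}\sum_{t\in\mathbb Z/p}\varepsilon_q(t)\;e\!\left(\frac{(p^2-1)s(q,p)-2f_q(t)}{2R}\right).$$
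*Moreover $\varepsilon_q(t)=\varepsilon_q(t')$ whenever $f_q(t)=f_q(t')$.*

The way we use this formula is due to Gilmer [G]. He observed that, on a congruence class of levels modulo $p$, the rescaled $SU(2)$ invariant of a link in $L(p,q)$ is one Laurent polynomial, with Gauss sums as coefficients, evaluated at a varying root of unity. The invariants therefore determine the polynomial. We apply this with the rank tied to $p$, and on the class $0$, where the Gauss sums degenerate. The polynomial then records the values of $f_q$, although not where they are taken. In §3 and §4 we show that this is enough.

**Theorem 2.** *If $f_q$ and $f_{q'}$ take the same values with the same multiplicities, then $q'\equiv q$ or $q'\equiv q^*\pmod p$.*

**Corollary 1.** *Two lens spaces with the same invariants $Z_{N,r}$ for all $N$ and $r$ are orientation-preservingly homeomorphic. If both have order $p$, it suffices to take $N=p$ and infinitely many multiples $r$ of $p$.*

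In the usual labelling of spin$^c$ structures, the correction terms $d(t)$ of $L(p,q)$ [OS] satisfy $d(t+q)-d(t)=\pm2B(t)$, with a sign fixed by the orientation convention [LL]. By (1.1), $\pm2f_q$ is $d$ minus its mean. This gives:

**Corollary 2.** *An oriented lens space is determined by the unordered list of its Heegaard Floer correction terms.*

Jeffrey [J] computed the $SU(2)$ invariants of lens spaces and noted that they agree for $L(65,8)$ and $L(65,18)$. The LMO invariant does not classify lens spaces either [BL]. Hansen and Takata [HT] found the formula for general $G$, and used $SU(4)$ to separate $L(64,9)$ from $L(64,25)$. Lens spaces are classified by the non-semisimple invariants of [BCGP], which depend on a cohomology class and recover Reidemeister torsion. They are also classified by the correction terms *as a function on the torsor of spin$^c$ structures* [DW].

The difficulty in Theorem 2 is that this labelling is lost. The fractional part of $f_q$ is quadratic, so it recovers only the square of a label. Coincidences among squares modulo $p$ are also what limit the detection of skein classes in [G].

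No finite set of groups would do in Corollary 1, and the rank used there is optimal up to a constant factor. In §5 we prove the following extension of Jeffrey's example.

**Theorem 3.** *Let $\ell>5$ be a prime with $\ell\equiv1\pmod4$, and let $p=5\ell$. Suppose $q^2\equiv-1\pmod p$, $q'\equiv q\pmod5$ and $q'\equiv-q\pmod\ell$. Then $L(p,q)$ and $L(p,q')$ are not homeomorphic. If $\ell\nmid h^\vee\dim G$, they have the same invariant $Z_{G,r}$ for every $r$. This applies to $SU(N)$ for all $N\le\ell-2$.*

For Seifert manifolds we use some further TQFTs. Let $\Gamma$ be a finite group. For each subgroup $H$, choose a finite, possibly empty, product $Z_H$ of invariants $Z_{N,r}$. For connected $M$ put
$$Z(M)=\frac1{|\Gamma|}\sum_{\varphi:\pi_1M\to\Gamma}\ \prod_{H\le\Gamma}Z_H(M_{\varphi,H}). \tag{1.2}$$
Here $M_{\varphi,H}$ is the cover with fibre $\Gamma/H$, carrying the 2-framing lifted from $M$. These are the partition functions of permutation orbifolds, which are again TQFTs; see [BS, SW]. We use only the formula. It includes the $Z_{N,r}$ themselves and the untwisted Dijkgraaf–Witten invariants.

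**Theorem 4.** *Let $M$ and $M'$ be closed, connected, oriented 3-manifolds with the same invariants (1.2). If $M$ is Seifert fibred, then $M'$ is homeomorphic to $M$.*

Some restriction on $M$ is to be expected. Lickorish [Lic] found distinct manifolds with the same $SU(N)$ invariants. Funar [F] found distinct Sol torus bundles with the same Turaev–Viro invariants for all spherical fusion categories. Among Seifert manifolds, Hempel [He] found distinct pairs whose groups have the same finite quotients. Liu [Liu] showed that the $SU(2)$ and $SO(3)$ Turaev–Viro invariants separate some of these pairs but not all. Theorem 4, proved in §6, separates all of them. We make no claim about hyperbolic or non-geometric manifolds.

## §2 Proof of Theorem 1 and Corollary 1

Let $W$ be the Weyl group, $\rho$ the half sum of the positive roots $\Delta_+$, and $\Lambda$ the coroot lattice, of rank $l$. Long roots have square length $2$, so $\Lambda$ is even and its dual $\Lambda^*$ is the weight lattice. The formula of Hansen and Takata [HT], due to Jeffrey [J] for $SU(2)$, is
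$$Z_{G,r}(L(p,q))=\frac{i^{|\Delta_+|}\,e\big(6s(q,p)|\rho|^2/r\big)}{(pr)^{l/2}\operatorname{vol}\Lambda}\sum_{w\in W}\det(w)\,e\!\left(-\frac{\langle\rho,w\rho\rangle}{pr}\right)\mathcal G_w, \tag{2.1}$$
where
$$\mathcal G_w=\sum_{\nu\in\Lambda/p\Lambda}e\!\left(\frac{\frac12qr|\nu|^2+\langle\nu,q\rho-w\rho\rangle}{p}\right).$$

Take $G=SU(p)$ and $r=pR$. The quadratic term drops out of $\mathcal G_w$. Thus $\mathcal G_w=p^{p-1}$ if $q\rho-w\rho\in p\Lambda^*$, and $\mathcal G_w=0$ otherwise.

Index coordinates by $x=0,\dots,p-1$. Then $\rho_x=-pB(x)$, and $\Lambda^*$ consists of the vectors of sum zero whose coordinates differ by integers. Write $(w\rho)_x=\rho_{\tau(x)}$. The condition on $w$ says that $\tau(x)-qx$ is a constant $t$ modulo $p$. For this $w$ we have $\det w=\varepsilon_q(t)$ and $\langle\rho,w\rho\rangle=p^2f_q(t)$. Since $\operatorname{vol}\Lambda=\sqrt p$ and $|\rho|^2=p(p^2-1)/12$, formula (2.1) becomes the formula of Theorem 1.

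Translation by $1$ is a $p$-cycle, so $\varepsilon_q(t)=(-1)^{(p-1)t}\varepsilon_q(0)$. If $p$ is even, then $q$ and $2pB(t)$ are odd. By (1.1), $2p(f_q(t)-f_q(t'))$ is then an integer with the parity of $t-t'$. This proves Theorem 1.

We now deduce Corollary 1 from Theorem 2. The sum in Theorem 1 is a Laurent polynomial, independent of $R$, evaluated at $e(1/(12p^2R))$. So it is determined by infinitely many values of $R$. No terms cancel, so we recover the numbers $(p^2-1)s(q,p)-2f_q(t)$ with their multiplicities. Subtracting their mean gives the values of $f_q$, and Theorem 2 applies.

It remains to see that the invariants determine $p$. On a congruence class of $r$ modulo $p$, formula (2.1) writes $\sqrt r\,Z_{2,r}$ as a fixed combination of the two functions $e(\gamma_\pm/r)$, where $\gamma_\pm=3s(q,p)\pm\frac1{2p}$. The coefficients are non-zero multiples of
$$\sum_{n\in\mathbb Z/p} e\big((qrn^2+(q\pm1)n)/p\big).$$
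Take the class $r\equiv2$ if $p\equiv2\pmod4$, and the class $r\equiv1$ otherwise. Completing the square shows that both coefficients are non-zero. Comparing with a lens space of order $p'$ along a subclass modulo $pp'$, we find $1/p=\gamma_+-\gamma_-=1/p'$.

## §3 Proof of Theorem 2 (reduction and prime powers)

Say that $q$ and $q'$ are *$p$-similar* if the following hold.

- (a) $q+q^*\equiv q'+q'^*$ modulo the largest odd divisor of $p$.
- (b) There is $\theta\in\mathbb Q/\mathbb Z$ with this property. For each $y\in\mathbb Q/\mathbb Z$, the sets $\{t:f_q(t)\equiv y\}$ and $\{t:f_{q'}(t)\equiv y+\theta\}$ have the same size, and the sum of $f_q$ over the first equals the sum of $f_{q'}$ over the second.

**Lemma 1.** *Under the hypothesis of Theorem 2, $q$ and $q'$ are $p$-similar.*

*Proof.* Condition (b) holds with $\theta=0$. For (a), put $T=t+(q-1)(p-1)/2$ and $S=\sum_x B(x)^2=(p^2-1)/(12p)$. Each number $B(qx+t)-qB(x)-T/p$ is an integer. Summing their squares over $x$ gives
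$$(1+q^2)S-2qf_q(t)+T^2/p\in\mathbb Z.$$
Let $\ell$ be an odd prime, with $\ell^k$ exactly dividing $p$. In $\mathbb Q/\mathbb Z_{(\ell)}$ we have
$$2f_q(t)=\gamma+\frac{T^2}{qp},\qquad\gamma=(q+q^{-1})S,$$
and likewise for $q'$ with a constant $\gamma'$. Apply an injective character $\psi$ of $\mathbb Q/\mathbb Z_{(\ell)}$ and sum over $t$. The two quadratic Gauss sums modulo $\ell^k$ that appear are non-zero and agree up to sign. So $\psi(\gamma-\gamma')=\pm1$. Its order is a power of $\ell$, so $\gamma-\gamma'\in\mathbb Z_{(\ell)}$. The $\ell$-adic valuation of $S$ is at most $-k$, and (a) follows. ∎

For a function $f$ on $\mathbb Z/p$ and $z^p=1$, write $\hat f(z)=\sum_tf(t)z^t$. By (1.1),
$$\hat f_q(1)=0,\qquad\hat f_q(z)=\frac{-z^q}{(z-1)(z^q-1)}\quad(z\ne1). \tag{3.1}$$

**Lemma 2.** *If $q$ and $q'$ are $p$-similar and $g\ge2$ divides $p$, they are $g$-similar.*

*Proof.* Only (b) needs proof. Indicate the modulus by a superscript. By (3.1), $f_q^g$ is obtained by summing $f_q^p$ over the fibres of $\mathbb Z/p\to\mathbb Z/g$.

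Let $k=p/g$ if this is odd, and $k=p/g+p$ otherwise. Then $kB^p(t)\equiv B^g(t)\pmod 1$. By (1.1), $kf_q^p(t)-f_q^g(t)$ is constant modulo $1$, and the same holds for $q'$. So the preimages of the level sets of $f^g_q$ modulo $1$ are the level sets of $kf_q^p$ modulo $1$. Adding up (b) over the $y$ with a given value of $ky$ gives (b) for $g$. ∎

Put $c_m(z)=z^m+z^{-m}$. A *presentation* of $q$ is a pair of integers $(m,n)$ such that $a=m+n$ and $b=m-n$ are odd and prime to $p$, and $a\equiv qb\pmod p$. Note that
$$c_m(z)-c_n(z)=z^{-m}(z^a-1)(z^b-1). \tag{3.2}$$
Define a function $h$ on $\mathbb Z/p$ by $h(bt-n)=-f_q(t)$. Then (3.1) gives
$$\hat h(1)=0,\qquad \hat h(z)=\frac1{c_m(z)-c_n(z)}\quad(z\ne1).$$
In particular $h$ is even.

The pair $(m,-n)$ presents $q^*$ and gives the same $h$. The pair $(n,m)$ presents $-q$ and gives $-h$. So similarity is preserved when we invert $q'$, or negate both $q$ and $q'$.

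Choose $\kappa$ with $\kappa ab\equiv1+p\pmod{2p}$. Then $\kappa p$ is even, so
$$Q(j)=\frac{\kappa j^2}{2p}\in\mathbb Q/\mathbb Z$$
is well defined on $\mathbb Z/p$. For $j=bt-n$ we have $Q(j+a)-Q(j)=\kappa ab(2t+1)/(2p)\equiv B(t)$. Hence $h+Q$ is constant modulo $1$.

**Lemma 3.** *Let $q$ and $q'$ be $p$-similar, with presentations such that $ab\equiv a'b'\pmod{2p}$. Then $D=h-h'$ has sum zero on every level set of $Q$.*

*Proof.* Both presentations give the same $Q$. By (b), there is $\theta_0$ such that for all $y$ the sets $Q^{-1}(y)$ and $Q^{-1}(y+\theta_0)$ have the same size, and the sum of $h$ over the first equals the sum of $h'$ over the second. So the Gauss sum $\sum_je(Q(j))$ is unchanged on multiplication by $e(\theta_0)$. Its modulus is $\sqrt p$, because $\kappa$ is prime to $p$. Thus $\theta_0=0$. ∎

The function $Q$ is unchanged when we change the sign of $j$ modulo any one of the prime power factors of $p$. Call $j$ *good* if $\ell\nmid j$ for every prime $\ell$ with $\ell^2\mid p$. The level set through a good $j$ is exactly its orbit under these sign changes. At the prime $2$ this holds because, for odd $j$, $j^2\equiv j'^2\pmod{2^{k+1}}$ implies $j'\equiv\pm j\pmod{2^k}$.

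By Lemma 1, it suffices to show that $p$-similar $q$ and $q'$ satisfy $q'\equiv q^{\pm1}\pmod p$. **Suppose that this fails, with $p$ as small as possible.** By Lemma 2, $q'\equiv q^{\pm1}$ modulo every proper divisor of $p$.

### The case $p$ is a power of an odd prime $\ell$

By (a), $p$ divides $(q-q')(qq'-1)$, but it divides neither factor. So $\ell^2\mid p$ and $q\equiv q'\equiv\pm1\pmod\ell$. Negating both if necessary, we may take the sign to be $+$.

Then $q/q'$ is a square modulo $p$, so there are presentations with $ab\equiv a'b'\pmod{2p}$. Multiplying (a) by $ab$ gives $a^2+b^2\equiv a'^2+b'^2\pmod p$. Hence $m^2\equiv m'^2\pmod p$. Now $\ell$ divides $n$ and $n'$ but not $m$. So $m'\equiv\pm m\pmod p$.

By Lemma 3, the even function $D$ vanishes at every $j$ prime to $\ell$. Thus $\hat D(z\omega)=\hat D(z)$ whenever $\omega^\ell=1$. Let $z$ be a primitive $p$th root of unity, and put $X=c_m(z)$, $Y=c_n(z)$, $Y'=c_{n'}(z)$. Then
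$$\hat D(z)=\frac{Y-Y'}{(X-Y)(X-Y')}.$$
When $z$ is replaced by the $z\omega$, the numbers $Y$ and $Y'$ stay fixed while $X$ takes $\ell\ge3$ distinct values. A quadratic polynomial takes each value at most twice, so $Y=Y'$. Thus $n'\equiv\pm n\pmod p$ and $q'\equiv q^{\pm1}$, a contradiction.

### The case $p$ is a power of two

Here $p\ge4$. After inverting and negating, we may assume $q\equiv1\pmod4$ and $q'\equiv q+p/2\pmod p$.

For $p=4$, the values of $8Q$ modulo $8$ are $0,4,5,5$ for $q=1$, and $0,4,7,7$ for $q=3$. For $p=8$, the set of values of $16Q$ modulo $16$ is $\{0,1,4,9\}$ for $q=1$, and $\{0,4,5,13\}$ for $q=5$. In neither case is one a translate of the other, so (b) fails.

Let $p\ge16$ and $v=1+p/4$. Then $qv^2\equiv q'\pmod p$. Take $(a,b)=(qv,v)$ and $(a',b')=(qv^2,1)$, so that $ab=a'b'$. Then $m$ is odd, $n$ is even, and
$$m'-m=(qv-1)\frac p8\in\frac p2\mathbb Z,\qquad n'-n=(qv+1)\frac p8\in\frac p4+\frac p2\mathbb Z.$$
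At a primitive $p$th root of unity $z$ we therefore have $c_{m'}=\pm c_m\ne0$, $c_{2m'}=c_{2m}$ and $c_{2n'}=-c_{2n}$.

By Lemma 3, $D$ vanishes at odd $j$. So $\hat h(z)-\hat h(-z)=\hat h'(z)-\hat h'(-z)$, which reads
$$\frac{2c_m}{c_{2m}-c_{2n}}=\frac{\pm2c_m}{c_{2m}+c_{2n}}.$$
Thus $c_{2m}=0$ or $c_{2n}=0$. The first is impossible, since $z^{2m}$ has order at least $8$. The second says that $q-1$ is an odd multiple of $p/4$. Then $q^2\equiv1+p/2$ and $qq'\equiv1\pmod p$, a contradiction.

## §4 Proof of Theorem 2 (several primes)

Now suppose the minimal $p$ is not a prime power. Modulo each prime power factor of $p$ we have $q'\equiv q^{\pm1}$. So there is one such factor modulo which $q'\equiv q\not\equiv q^*$, and another modulo which $q'\equiv q^*\not\equiv q$. Call the primes $\ell_1$ and $\ell_2$. Let $p_i$ be the least power of $\ell_i$ with $q^2\not\equiv1\pmod{p_i}$. Then $q'\not\equiv q^{\pm1}\pmod{p_1p_2}$, so $p=p_1p_2$.

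Inverting $q'$ exchanges the roles of the two primes. So we may assume that $\ell_2$ is odd and $\ell_1\ne5$. If $\ell_1=2$, then $p_1\ge16$.

Let $(m,n)$ present $q$. Since $4mn=a^2-b^2$,
$$p_i/\ell_i\ \text{ divides }4mn,\qquad p_i\ \text{ does not divide }4mn. \tag{4.1}$$
In particular, if $p_i$ is not prime, then $\ell_i$ divides exactly one of $m$ and $n$.

Choose $u\equiv1\pmod{2p_1}$ with $u\equiv-1\pmod{p_2}$. Then $(m,un)$ presents $q'$, and Lemma 3 applies. It shows that
$$E(j)=D(j)+D(uj)$$
vanishes at all good $j$.

If $p_i$ is prime, let $\Delta_i$ be the identity operator. Otherwise let $\Delta_iF(z)=F(z\omega_i)-F(z)$, where $\omega_i$ is any $\ell_i$th root of unity. In the second case $\Delta_i$ corresponds to multiplying $E(j)$ by $\omega_i^j-1$. Hence
$$\Delta_1\Delta_2\hat E=0. \tag{4.2}$$

Let $x$ and $y$ be primitive roots of unity of orders $p_1$ and $p_2$. Put
$$X=c_m(xy),\quad X'=c_m(x/y),\quad Y=c_n(xy),\quad Y'=c_n(x/y).$$
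Then
$$\hat E(xy)=\frac1{X-Y}+\frac1{X'-Y'}-\frac1{X-Y'}-\frac1{X'-Y}=-\frac{(X+X'-Y-Y')(X-X')(Y-Y')}{\Pi},$$
where $\Pi$ is the product of the four denominators. By (3.2), $\Pi$ is a unit of $\mathbb Z[xy]$, because $p$ is not a prime power.

Put $\sigma_m(z)=z^m-z^{-m}$. Then $X-X'=\sigma_m(x)\sigma_m(y)$, and similarly for $Y-Y'$. So
$$\hat E(xy)=-\sigma_m(y)\sigma_n(y)\,K(x,y),\qquad K(x,y)=\frac{(X+X'-Y-Y')\,\sigma_m(x)\sigma_n(x)}{\Pi}. \tag{4.3}$$

Fix a prime $\mathfrak l$ of $\mathbb Z[xy]$ above $\ell_2$. Modulo $\mathfrak l$ we have $y\equiv1$, while the $p_1$th roots of unity remain distinct. Therefore
$$K(x,y)\equiv2H(x)\pmod{\mathfrak l},\qquad H(x)=\frac{\sigma_m(x)\sigma_n(x)}{(c_m(x)-c_n(x))^3}.$$

**Lemma 4.** *We can choose $x$ and $\omega_1$ so that $\Delta_1H(x)\not\equiv0\pmod{\mathfrak l}$.*

*Proof.* We work in the residue field, whose characteristic is odd and different from $\ell_1$. By (4.1), $\sigma_m(x)\sigma_n(x)\ne0$. This settles the case where $p_1$ is prime.

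Otherwise we may suppose $\ell_1\mid n$, since exchanging $m$ and $n$ only changes the sign of $H$. Then $\sigma_n(x)$ and $C=c_n(x)$ are unchanged by $x\mapsto x\omega_1$. With $w=x^m$, we have $H(x)=\sigma_n(x)P(w)$, where
$$P(w)=\frac{w^2(w^2-1)}{(w^2-Cw+1)^3}.$$
If the lemma fails, then for every $x$ the function $P$ is constant on the $\ell_1$ points $w\omega_1$. There are three cases.

(i) $\ell_1\ge7$. This is impossible, as $P$ takes each value at most six times.

(ii) $\ell_1=3$. By (4.1), $x^n$ has order $3$. So $C=-1$ and
$$P(w)=\frac{w^7-3w^6+2w^5+2w^4-3w^3+w^2}{(w^3-1)^3}.$$
The parts of the numerator with exponents congruent to $1$ and to $2$ modulo $3$ must both vanish. Thus $w^3+2=0=2w^3+1$, which gives $3=0$.

(iii) $\ell_1=2$. By (4.1), $x^n$ has order $8$, so $C^2=2$. With $U=w+w^{-1}$, the equation $P(w)=P(-w)$ becomes $(U+C)^3=(U-C)^3$. That is,
$$3(w^2+w^{-2})+8=0.$$
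This must hold for every primitive $p_1$th root of unity $w$. Multiplying $w$ by a root of unity of order $4$ and adding the two equations gives $16=0$. ∎

With these choices, $\Delta_1K(x,y)$ is a unit at $\mathfrak l$. Also $\sigma_m(y)\sigma_n(y)\ne0$ by (4.1). If $p_2$ is prime, (4.3) now contradicts (4.2).

If $p_2$ is not prime, say that $\ell_2$ divides $n$ and not $m$; the other case is symmetric. By (4.2) and (4.3), the number $\sigma_m(y)\,\Delta_1K(x,y)$ is unchanged when $y$ is multiplied by any $\ell_2$th root of unity. So it lies in $\mathbb Q(x,y^{\ell_2})$. The extension $\mathbb Q(x,y)/\mathbb Q(x,y^{\ell_2})$ has degree $\ell_2$ and is totally ramified at $\mathfrak l$. Hence the $\mathfrak l$-adic valuation of this number is divisible by $\ell_2$. But that valuation is the valuation of $1-y^{2m}$, which is $1$.

This contradiction proves Theorem 2.

## §5 Proof of Theorem 3

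We have $q^*\equiv-q$ and $q'\not\equiv\pm q\pmod p$, so the two lens spaces are not homeomorphic. Since $s(q,p)=s(q^*,p)=-s(q,p)$, this Dedekind sum is zero, and so is $s(q',p)$. By (2.1), it is enough to compare the sums $\mathcal G_w$.

By the Chinese remainder theorem, $\mathcal G_w$ is the product of a sum over $\Lambda/5\Lambda$ and a sum over $V=\Lambda/\ell\Lambda$. The first is the same for $q$ and $q'$. The second is
$$\sum_{\nu\in V}\psi\big(\tfrac12qr|\nu|^2+\langle\nu,q\rho-w\rho\rangle\big), \tag{5.1}$$
where $\psi$ is a non-trivial character of $\mathbb Z/\ell$ that does not depend on $q$. We show that (5.1) is unchanged by $q\mapsto-q$.

Every prime factor of the discriminant of $\Lambda$ divides $6h^\vee$. So the form on $V$ is non-degenerate, and we may regard $\rho$ as an element of $V$. Also $|\rho|^2=h^\vee\dim G/12$ is non-zero modulo $\ell$.

If $\ell\mid r$, then (5.1) vanishes unless $w\rho=q\rho$ in $V$. Taking norms would give $|\rho|^2=-|\rho|^2$. So (5.1) vanishes for both $q$ and $-q$.

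If $\ell\nmid r$, we complete the square. Since $|q\rho-w\rho|^2\equiv-2q\langle\rho,w\rho\rangle\pmod\ell$, the sum (5.1) equals
$$\left(\frac{qr}{\ell}\right)^{l}\psi\big(r^{-1}\langle\rho,w\rho\rangle\big)\sum_{\nu\in V}\psi\big(\tfrac12|\nu|^2\big).$$
Only the Legendre symbol involves $q$, and $-1$ is a square modulo $\ell$. This proves the theorem.

## §6 Proof of Theorem 4

Let $\pi=\pi_1M$ and $\pi'=\pi_1M'$. As noted in [F], the Dijkgraaf–Witten invariants determine the profinite completion. We need a refinement.

**Lemma 5.** *There is an isomorphism $\hat\pi'\to\hat\pi$ of profinite completions under which corresponding finite covers, with their lifted framings, have the same invariants $Z_{N,r}$.*

*Proof.* Fix $\Gamma$. The families $(Z_H)$ form a commutative monoid. Each $\varphi:\pi\to\Gamma$ defines a multiplicative function $\chi_\varphi$ on it, namely the summand of (1.2).

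Let $\Gamma_0\le\Gamma$, and split each $\Gamma/H$ into $\Gamma_0$-orbits. This shows that the sum of the $\chi_\varphi$ over the $\varphi$ with values in $\Gamma_0$ is given by the invariants (1.2) for $\Gamma_0$. By Möbius inversion, the sum over surjective $\varphi$ is the same for $M$ and $M'$. Distinct characters of a monoid are linearly independent. So for each surjection $\varphi:\pi\to\Gamma$ there is a surjection $\varphi':\pi'\to\Gamma$ with $\chi_{\varphi'}=\chi_\varphi$.

As $\Gamma$ runs over the finite quotients of $\pi$, these $\varphi'$ form an inverse system of non-empty finite sets. An element of the limit is a surjection $\hat\pi'\to\hat\pi$ which matches the invariants of covers. By symmetry there is also a surjection $\hat\pi\to\hat\pi'$. Finitely generated profinite groups are Hopfian, so both are isomorphisms. ∎

We use the following result of Wilkes [W]; see also Wilton and Zalesskii [WZ].

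*If $M$ is a closed orientable Seifert manifold and $M'$ is a closed orientable 3-manifold with $\hat\pi'\cong\hat\pi$, then either $\pi'\cong\pi$, or $M$ and $M'$ both have geometry $\mathbb H^2\times\mathbb R$ and have homeomorphic base orbifolds.*

Suppose $\pi'\cong\pi$. A Seifert manifold is prime or is $\mathbb RP^3\#\mathbb RP^3$. By geometrization, either $M'$ is homeomorphic to $M$, or both are lens spaces [AFW, §2.1]. In the latter case Corollary 1 finishes the proof.

So we may assume that $M$ and $M'$ are Seifert manifolds of Euler number zero over homeomorphic hyperbolic orbifolds $O$ and $O'$. By the same result, any two corresponding finite covers have homeomorphic base orbifolds. By Seifert's classification, it remains to match the invariants $(\alpha_i,\beta_i\bmod\alpha_i)$ of the exceptional fibres.

For a regular cover with group $\Gamma$ and base $\tilde O$, the image in $\Gamma$ of a regular fibre has order $|\Gamma|\chi(O)/\chi(\tilde O)$. This number is the same for $M$ and $M'$. So our isomorphism identifies the finite quotients of the orbifold groups of $O$ and $O'$.

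**Lemma 6.** *The cone points of $O$ and $O'$ can be numbered so that, in each such quotient $\Gamma$, the images $C_i$ and $C_i'$ of the $i$th cone groups are conjugate.*

*Proof.* Let $O^\circ$ be the complement of the cone points. For $H\le\Gamma$, the surface underlying the corresponding cover of $O$ has Euler characteristic
$$[\Gamma:H]\,\chi(O^\circ)+\sum_i|H\backslash\Gamma/C_i|.$$
This is the same for $O'$. So $\sum_i\operatorname{Ind}_{C_i}^\Gamma1$ and $\sum_i\operatorname{Ind}_{C'_i}^\Gamma1$ have the same inner product with every $\operatorname{Ind}_H^\Gamma1$.

By Artin's theorem [S, §13.1], the characters $\operatorname{Ind}_C^\Gamma1$, with $C$ running over the cyclic subgroups up to conjugacy, are linearly independent. The difference of our two sums lies in their span and is orthogonal to it, so it is zero. Thus the $C_i$ and $C_i'$ agree up to conjugacy and renumbering.

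There are finitely many numberings, and one that works for $\Gamma$ works for its quotients. So one works for all $\Gamma$. ∎

The cone groups inject into some finite quotient, so $\alpha_i=\alpha_i'$. The next lemma will recover $\beta_i$. It again uses the class of levels on which the Gauss sums degenerate; for Seifert manifolds this class is also used in [Liu, M].

**Lemma 7.** *Let $X$ and $X'$ be 2-framed Seifert manifolds of Euler number zero over the orientable surface of genus $g\ge1$. Suppose each has $n>0$ exceptional fibres, all of type $(\alpha,\beta)$ in $X$ and all of type $(\alpha,\beta')$ in $X'$, where $\alpha\ge3$ and $2\alpha\mid n$. If $Z_{2,r}(X)=Z_{2,r}(X')$ for all multiples $r$ of $\alpha$, then $\beta\equiv\beta'\pmod\alpha$.*

*Proof.* Put $k=2g-2+n$ and $\nu=n/\alpha$. Both are even, and $0<\nu<k$. Let $0<\beta^*<\alpha$ be the inverse of $\beta$ modulo $\alpha$. Hansen's formula [Ha, Theorem 8.4] gives
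$$Z_{2,r}(X)=A\,u\,r^{g-1}e(\delta/r)\sum_{\gamma=1}^{r-1}\frac1{\sin^k(\pi\gamma/r)}\left[\sum_{\mu=\pm1}\mu\,e\Big(\frac{-\mu\gamma}{2\alpha r}\Big)\sum_{m\in\mathbb Z/\alpha}e\Big(-\frac{r\beta^*m^2+(\gamma+\mu\beta^*)m}{\alpha}\Big)\right]^n.$$
Here $A>0$ depends only on $g$, $n$ and $\alpha$. The constants $u$, of modulus one, and $\delta\in\mathbb Q$ do not depend on $r$, and they absorb the framing.

Let $r=\alpha R$. The sum over $m$ is $\alpha$ if $-\mu\gamma\equiv\beta^*\pmod\alpha$, and is zero otherwise. Since $\alpha\ge3$, at most one $\mu$ contributes for each $\gamma$. Put $x=\beta^*/\alpha$ and
$$F(v)=\frac{e^{\pi i\nu v}}{\sin^k\pi v},$$
a function of period $1$. Using $-\mu\gamma$ as the variable, the sum over $\gamma$ becomes $2\alpha^n\sum_{j=0}^{R-1}F((x+j)/R)$.

The function $F$ tends to zero as $\operatorname{Im}v\to\pm\infty$. So its residue at $0$ vanishes, and Liouville's theorem gives
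$$F(v)=\sum_{d=2}^ka_d\,\zeta_d(v),\qquad\zeta_d(v)=\sum_{j\in\mathbb Z}(v+j)^{-d}.$$
Here $a_k=\pi^{-k}$ and $a_{k-1}=i\nu\pi^{1-k}\ne0$. Therefore
$$\sum_{j=0}^{R-1}F\Big(\frac{x+j}R\Big)=\sum_{d=2}^ka_d\,\zeta_d(x)R^d=:P_x(R).$$

By hypothesis, $P_x(R)/P_{x'}(R)=u_0\,e(\delta_0/R)$ for all large integers $R$, with $|u_0|=1$. Both sides are analytic in $1/R$ near $0$, so they agree identically. The left side is rational, so $\delta_0=0$. Both polynomials have positive leading coefficient, so $u_0=1$.

Hence $\zeta_{k-1}(x)=\zeta_{k-1}(x')$. On $(0,1)$ the derivative of $\zeta_{k-1}$ is $-(k-1)\zeta_k<0$. So $x=x'$. ∎

Fix $i$ and write $\alpha=\alpha_i$. If $\alpha=2$ there is nothing to prove, so let $\alpha\ge3$. We build a cover of $O$ that retains only the $i$th kind of cone point.

Choose a regular cover $\Sigma\to O$ by an orientable surface, of degree so large that $O_1=\Sigma/C_i$ has $\chi(O_1)\le-1$. The orientable orbifold $O_1$ has a cone point of order $\alpha$ above the $i$th cone point of $O$. If we erase this one cone point, the orbifold is still hyperbolic. So it is covered by a surface, and we may take the degree $n$ to be divisible by $2\alpha$. Restoring the cone point gives a cover $\tilde O\to O$ of positive genus with $n$ cone points, all of order $\alpha$ and all above the $i$th.

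Describe this cover by a subgroup $H$ of a finite quotient $\Gamma$ into which all cone groups inject. The orders of the points above the $j$th cone point are the orders of the intersections of $H$ with the conjugates of $C_j$. By Lemma 6, the corresponding cover $\tilde O'$ of $O'$ also has $n$ cone points, all of order $\alpha$ and all above the $i$th. Moreover $\tilde O'$ is homeomorphic to $\tilde O$.

Pull back the two Seifert fibrations. We obtain corresponding covers of $M$ and $M'$, of Euler number zero, whose exceptional fibres are all of type $(\alpha,\beta_i)$ and $(\alpha,\beta_i')$ respectively. Lemmas 5 and 7 give $\beta_i\equiv\beta_i'\pmod\alpha$. This holds for every $i$, so $M$ and $M'$ are homeomorphic.
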